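\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}

\title{\textbf{Frequency Smoothing with Unknown Access Distributions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a client that reads $N$ encrypted blocks from a server can hide the
distribution of its requests without knowing that distribution. Frequency
smoothing has constant overhead but needs the distribution as input. Oblivious
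RAM needs no such input but has logarithmic overhead. We give a scheme that,
after a learning phase of near-linear length, answers every request immediately
with at most two reads, uses $1+\eps$ reads on average, and never writes again.
For i.i.d.\ or random-order requests, and over an arbitrarily long horizon, the
server's view is within statistical distance $\delta$ of a fixed distribution.
The scheme uses $O(N\log(1/\eps))$ cells. We show that this is optimal in the
balls-and-bins model, even when the distribution is known. In the same model, with
linear storage, logarithmic overhead is necessary for Markov-correlated reads, for
one unknown change of distribution, and for i.i.d.\ reads and writes.
\end{abstract}

\section{Introduction}
In outsourced storage, a client keeps $N$ encrypted blocks on a server and
receives requests for them one at a time. To answer a request, it \emph{probes}
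cells of the server, that is, it reads or writes them. Encryption hides the
contents of the cells but not their addresses, and the addresses can reveal how
often each block is requested. A scheme that prevents this is measured by its
\emph{overhead}, the average number of probes per request. Informally, a scheme is
\emph{$\delta$-hiding} for a class of workloads if, on each of them, the server's
view is within total variation distance $\delta$ of one fixed distribution.

For adversarial requests this is the problem of oblivious RAM (ORAM), and the
optimal overhead is $\Theta(\log N)$ \cite{GO96,Path18,LN18,Opt20}.

For random requests we distinguish three models. With \emph{known i.i.d.}\
requests, the client is told the distribution from which the requests are
independently drawn, and must conceal it from the server. With \emph{unknown
i.i.d.}\ requests, the client must conceal a distribution that it has not been
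told. With \emph{random-order} requests, an arbitrary multiset is presented in
uniformly shuffled order, and the client must conceal the multiset. A guarantee
in any of these models implies the same guarantee in the preceding ones.

For known i.i.d.\ requests, the Pancake system \cite{Pancake20} achieves constant
overhead by \emph{frequency smoothing}: it replicates popular blocks and adds
fake accesses until all cells are equally likely to be probed. Its security bound
includes the advantage of distinguishing samples of the true distribution from
samples of the client's estimate. For any fixed, inexact estimate, this term tends
to one as the system runs. Later work treats the need for the distribution as a
main limitation and removes it in two ways. Waffle \cite{Waffle23} adopts a weaker
security notion. Cloak \cite{Cloak26} is secure on every workload, but its
efficiency is heuristic. To our knowledge, the best proven overhead for hiding an
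unknown distribution, with a client that holds few blocks and answers promptly,
has remained the $O(\log N)$ of ORAM. The question is whether constant overhead is
possible without knowing the distribution.

\subsection{Our results}
We answer this question positively for read requests, even in random order.
Let $S$ be the number of server cells, $m$ the number of blocks that the client
can hold, and $T$ the number of requests. Section~\ref{sec:model} gives the formal
model.

\begin{theorem}\label{thm:main}
Let $N\ge2$, $0<\eps\le1$ and $0<\delta<1$. There is a scheme for read requests with
\[
  S=O\bigl(N\log(2/\eps)\bigr),\qquad m=O\bigl(\log(N/(\eps\delta))\bigr)
\]
that is told nothing about the workload or about $T$, answers every request
before the next one arrives, and has the following properties.
\begin{enumerate}
\item For every $T$, it is $\delta$-hiding for random-order requests, and hence
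for unknown i.i.d.\ requests.
\item Its setup takes $O(N\log N)$ probes, and each of the first
$2\tau=O(\eps^{-2}N\log(N/\delta))$ requests takes $O(\log N)$ probes.
\item Each later request takes at most two reads and no writes. On the workloads
in item~1, it takes at most $1+\eps$ reads in expectation.
\end{enumerate}
\end{theorem}

The error $\delta$ covers the entire run and does not grow with $T$. The storage
bound cannot be improved, even for a client that knows the distribution.

\begin{theorem}\label{thm:storage}
Let $0<\eps\le1/2$, $\delta\le1/100$, $m\le\eps N$ and $T\ge N/\eps^2$. Suppose that a
scheme answers every request before the next one arrives and is $\delta$-hiding for
$T$ known i.i.d.\ reads. If it makes at most $(1+\eps)T$ probes in expectation on
uniform reads, then $S=\Omega(N\log(1/\eps))$.
\end{theorem}

Thus known i.i.d., unknown i.i.d., and random-order reads have the same optimal
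trade-off between storage and long-run overhead, up to a constant factor in $S$.
Our last result shows that three natural extensions of the workload bring back
the logarithmic cost.

\begin{theorem}\label{thm:barrier}
Let $K\ge1$ be an integer, $S\le KN$, $\delta\le1/100$ and $T\ge24KN$. Suppose that a
scheme is $\delta$-hiding for $T$ requests from one of the following classes:
\begin{enumerate}
\item[(a)] reads from a known stationary Markov chain on the keys;
\item[(b)] independent reads whose distribution changes at most once, at an
unknown time and to an unknown distribution;
\item[(c)] known i.i.d.\ requests that may be reads or writes.
\end{enumerate}
Then it makes at least $(\gamma\log(N/m)-1)\,T$ probes in expectation on uniform
reads, where $\gamma>0$ depends only on $K$. This holds even if up to $m$ requests may
be left unanswered at any time.
\end{theorem}

Table~\ref{tab:summary} summarizes these bounds. Three restrictions should be kept
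in mind. First, the guarantee in Theorem~\ref{thm:main} is distributional, as in
\cite{Pancake20}. It does not cover a server that knows or chooses individual
requests. Second, in addition to its $m$ blocks, our client keeps
$O(N\log(2/\eps))$ indices and counters. Pancake and non-recursive Path ORAM also
keep linear-size bookkeeping data. Third, our lower bounds allow unlimited
bookkeeping, but they treat blocks as indivisible and so do not cover coded storage.

\begin{table}[ht]
\centering
\caption{Overhead with $O(N)$ cells and polylogarithmically many client blocks,
over a sufficiently long polynomial horizon. Here $\eps>0$ is any constant.}
\label{tab:summary}
\begin{tabular}{@{}lcl@{}}
\toprule
Workload & Overhead & Source\\
\midrule
Known i.i.d.\ reads & $O(1)$ & \cite{Pancake20}\\
Unknown i.i.d.\ or random-order reads & $1+\eps$ & Theorem~\ref{thm:main}\\
Known Markov reads & $\Theta(\log N)$ & Theorem~\ref{thm:barrier}, \cite{Path18}\\
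Reads with one unknown change & $\Theta(\log N)$ & Theorem~\ref{thm:barrier}, \cite{Path18}\\
Known i.i.d.\ reads and writes & $\Theta(\log N)$ & Theorem~\ref{thm:barrier}, \cite{Path18}\\
Adversarial & $\Theta(\log N)$ & \cite{LN18,Path18}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Algorithm overview}
The first $2\tau$ requests are served by an ORAM. The first $\tau$ of them give a
rough estimate $p$ of the request frequencies, and we use $p$ to fill two static
tables with copies of blocks. Every later request reads one cell of the first
table and possibly one cell of the second. We fix a distribution $\nu$ on these
choices that depends only on $N$ and $\eps$.

The tables are built so that \emph{every} distribution $q$ near $p$ can be coupled
with $\nu$ in such a way that the cells read always contain the requested block;
see Lemma~\ref{lem:plan}. If we used the coupling for $p$ throughout, the
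addresses would in general have a small bias, which a long run would expose.
Instead, at time $t$ we use the coupling for
\[
  q_t=\text{the empirical distribution of } r_{\tau+1},\dots,r_t,
\]
where $r_t$ is the request being served. The resulting addresses are exactly
independent with law $\nu$; see Lemma~\ref{lem:iid}. The estimation error therefore
matters only if some $q_t$ leaves the neighborhood of $p$. A maximal inequality
bounds the probability of this event over all times at once.

\subsection{Related work}
\paragraph{Oblivious RAM.}
ORAM and its first lower bound are due to \cite{GO96}. That bound holds in what
\cite{BN16} call the balls-and-bins model, which we also use. For online reads and
writes, \cite{LN18} prove a logarithmic bound without this restriction, using the
information-transfer method of \cite{PD06}. Section~\ref{sec:barrier} uses their
decomposition of time, and case~(c) of Theorem~\ref{thm:barrier} adapts their
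argument to i.i.d.\ workloads. Barriers to unrestricted lower bounds for read-only
ORAM are given in \cite{WW18}. Differentially private access with small overhead
is studied in \cite{PPY19}.

\paragraph{Frequency smoothing.}
Fake queries are used in \cite{MOPE15} to flatten a distribution of range queries.
That work includes a variant that learns the distribution online. It does not
replicate data, so its overhead grows with the skew of the distribution. The
combination of replicas and fake accesses, on which we build, is from
\cite{Pancake20}. There a real request may wait in a queue, whereas ours never
does. Trade-offs for blocks of unequal lengths are studied in \cite{JAK24}.

\paragraph{Correlated requests.}
Hiding general correlated workloads is related to offline ORAM in \cite{Pancake20}.
An attack on Pancake under Markov-correlated requests is given in \cite{IHOP22},
and a partial defense in \cite{SWAT24}. Theorem~\ref{thm:barrier}(a) shows that, in
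our model, a complete defense with linear storage costs as much as ORAM.

\paragraph{Sampling techniques.}
The induction in Lemma~\ref{lem:iid} is that of Harada \cite[Lemma~5.1]{Har26},
who couples the running empirical distribution with a fixed target to obtain
independent server labels in online metric matching. A similar backward argument
proves the validity of online conformal prediction \cite{VGS05}. In the matching
problem any request may be sent to any label. Here the chosen cells must contain
the requested block, which is the purpose of Section~\ref{sec:coupling}. Our tables
borrow the two-candidate form of the alias method \cite{Wal77} and the dyadic
weights of \cite{KY76}.

\section{Preliminaries}
\subsection{The model and security notion}\label{sec:model}
Blocks are identified by keys in $[N]=\{1,\dots,N\}$. Each of the $S$ server cells
is empty or holds a copy of one block. The client holds at most $m\ge1$ copies at
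any time. It can copy and discard blocks, but cannot split or combine them. Its
computation and its bookkeeping data are unrestricted. A \emph{read} copies the
content of a cell to the client. A \emph{write} replaces the content of a cell by
a block that the client holds, or empties the cell.

After a setup, one request arrives in each step $t=1,\dots,T$. A write request
hands the client a new version of a block. A read request is answered when the
client holds the version that was current on its arrival. Except in
Theorem~\ref{thm:barrier}, this must happen in the same step. In the lower bounds
the setup is free and may place the blocks arbitrarily.

The \emph{transcript} lists, for the setup and for each step, the address and type
of every probe. It does not include contents, which are hidden by randomized
encryption. A \emph{workload} is a distribution on sequences of $T$ requests. A
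scheme is \emph{$\delta$-hiding} for a class of workloads if there is a distribution
$\Sigma_T$ such that, on every workload in the class, the law of the transcript is
within total variation distance $\delta$ of $\Sigma_T$. Consequently,
\begin{equation}\label{eq:two-delta}
  |\Prob_{\mathcal W}(A)-\Prob_{\mathcal W'}(A)|\le2\delta
\end{equation}
for all workloads $\mathcal W,\mathcal W'$ in the class and every event $A$
determined by the transcript. When the workload is \emph{known}, the client
receives its description before the setup, but $\Sigma_T$ may not depend on it.

The random-order class has one workload for each multiset of $T$ keys. Every
i.i.d.\ read workload, and indeed every exchangeable one, is a mixture of these.
It therefore suffices to prove Theorem~\ref{thm:main} for random order.

\subsection{Empirical distributions}
Throughout the upper bound, put
\begin{equation}\label{eq:params}
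  \eta=\frac{\eps}{10},\qquad J=\Bigl\lceil\log_2\frac1\eta\Bigr\rceil,\qquad
  \tau=\Bigl\lceil\frac{18N}{\eta^2}\ln\frac{8N}{\delta}\Bigr\rceil .
\end{equation}
Note that $\tau\ge(J+3)N$. For a distribution $p$ on $[N]$, define
\[
  \ell_k=\max\{0,\ p(k)-\eta(p(k)+1/N)\},\qquad u_k=p(k)+\eta(p(k)+1/N).
\]
Let $B(p)$ be the set of distributions $q$ with $\ell_k\le q(k)\le u_k$ for all $k$.
We have
\begin{equation}\label{eq:box-sums}
  \sum_k\ell_k\ge1-2\eta,\qquad\sum_ku_k=1+2\eta,\qquad u_k>\ell_k .
\end{equation}

The next lemma is proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:conc}
Let $r_1,\dots,r_T$ be a uniformly random ordering of a multiset of $T\ge2\tau$ keys.
Let $p$ be the empirical distribution of $r_1,\dots,r_\tau$, and let $q_t$ be that
of $r_{\tau+1},\dots,r_t$. Then
\[
  \Prob\bigl(q_t\notin B(p)\text{ for some }2\tau\le t\le T\bigr)\le\delta/2 .
\]
\end{lemma}

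\section{The Path ORAM protocol}
The learning phase uses non-recursive Path ORAM, with buckets of five cells on a
binary tree of height $\lceil\log_2N\rceil$. An access reads the path to one leaf
and writes it back. Blocks that do not fit on the path stay with the client, in
the \emph{stash}. We need only the following facts.

\begin{proposition}[{\cite[Section~3.6 and Theorem~1]{Path18}}]\label{prop:path}
Path ORAM uses at most $20N$ cells. Run it with an unbounded stash, starting
empty, on any fixed sequence of accesses to at most $N$ blocks.
\begin{enumerate}
\item Each access makes $O(\log N)$ probes, which are determined by one leaf. The
leaves of the successive accesses are independent and uniform.
\item After any given access, the stash has more than $R$ blocks with probability
at most $14\cdot0.6002^R$. During an access, the client holds $O(\log N)$ further
blocks.
\end{enumerate}
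\end{proposition}

We fix $R=O(\log(N/(\eps\delta)))$ such that
\begin{equation}\label{eq:stash}
  3\tau\cdot14\cdot0.6002^R\le\delta/2 .
\end{equation}

\section{Coupling requests with addresses}\label{sec:coupling}
In this section $p$ is an arbitrary distribution on $[N]$. We construct one
placement of blocks that can serve every distribution in $B(p)$.

\subsection{The two tables}
The \emph{main table} $\cC_1$ has $J$ levels of $N$ cells each. A cell $c$ in level
$j\in[J]$ has weight $w_c=(1-2\eta)2^{-j}/N$. The total weight is
\begin{equation}\label{eq:beta}
  \beta=\sum_{c\in\cC_1}w_c=(1-2\eta)(1-2^{-J})\ge1-3\eta .
\end{equation}
The \emph{side table} $\cC_2$ has $2N$ cells, each of weight $\sigma_i=\eps/(2N)$.
The symbol $\bot$ stands for reading no side cell and has weight
$\sigma_\bot=1-\eps$. An \emph{address pair} is an element $(c,i)$ of
$\cC_1\times(\cC_2\cup\{\bot\})$. The target distribution is
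\begin{equation}\label{eq:nu}
  \nu(c,i)=\frac{w_c}{\beta}\,\sigma_i .
\end{equation}
It does not depend on $p$. A pair drawn from $\nu$ names one or two cells, and
$1+\eps$ cells on average.

A \emph{layout} is a map $\kappa:\cC_1\cup\cC_2\to[N]$ that says which block each
cell holds. Let $h_k$ be the total weight of the main cells holding $k$, and let
$n_k$ be the number of side cells holding $k$.

\begin{lemma}\label{lem:layout}
There is a layout such that, for every key $k$,
\[
  h_k\le\ell_k,\qquad n_k\ge1,\qquad u_k-h_k\le n_k\,\frac{\eps}{2N}.
\]
\end{lemma}
\begin{proof}
Fill the main table in order of increasing level. Give each cell to a key whose
current slack $\ell_k-h_k$ is largest, with ties going to the smallest key. When a
cell $c$ of level $j$ is about to be filled, the weight already assigned is at most
$(1-2\eta)(1-2^{-j})$. By \eqref{eq:box-sums}, the slacks then sum to at least
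$(1-2\eta)2^{-j}=Nw_c$. The largest slack is thus at least $w_c$, and the
inequalities $h_k\le\ell_k$ are preserved.

Once the main table is full, \eqref{eq:box-sums} and \eqref{eq:beta} give
$u_k-h_k>0$ for all $k$, and
\[
  \sum_k(u_k-h_k)=1+2\eta-\beta\le5\eta=\eps/2 .
\]
Give $\lceil2N(u_k-h_k)/\eps\rceil\ge1$ side cells to key $k$. This uses at most
$N+N$ cells. Give any remaining side cells to key~$1$.
\end{proof}

\subsection{The transport plan}
Fix the layout of Lemma~\ref{lem:layout}. For $q\in B(p)$, the mass $q(k)-h_k$ that
the main table does not cover is divided equally among the side cells of $k$. Put
\[
  \alpha_i=\frac{q(\kappa(i))-h_{\kappa(i)}}{n_{\kappa(i)}}\quad(i\in\cC_2),
  \qquad\alpha_\bot=0,
\]
and, with the convention $\kappa(\bot)=0$, define
\begin{equation}\label{eq:plan}
  \pi_q(k;c,i)=\frac{w_c}{\beta}
  \Bigl[(\sigma_i-\alpha_i)\,\ind\{\kappa(c)=k\}+\alpha_i\,\ind\{\kappa(i)=k\}\Bigr].
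\end{equation}

\begin{lemma}\label{lem:plan}
For every $q\in B(p)$, the function $\pi_q$ is nonnegative and satisfies
\begin{equation}\label{eq:marginals}
  \sum_{c,i}\pi_q(k;c,i)=q(k),\qquad\sum_k\pi_q(k;c,i)=\nu(c,i).
\end{equation}
If $\pi_q(k;c,i)>0$, then $c$ or $i$ holds block $k$.
\end{lemma}
\begin{proof}
Since $h_k\le\ell_k\le q(k)\le u_k$, Lemma~\ref{lem:layout} gives
$0\le\alpha_i\le\sigma_i$ for all $i$. Hence $\pi_q\ge0$. Every key has a side cell,
so $\sum_i\alpha_i=\sum_k(q(k)-h_k)=1-\beta$ and $\sum_i(\sigma_i-\alpha_i)=\beta$.
Summing \eqref{eq:plan} over $(c,i)$ therefore gives
\[
  \frac{h_k}{\beta}\cdot\beta+\bigl(q(k)-h_k\bigr)=q(k).
\]
Summing over $k$ gives $(w_c/\beta)(\sigma_i-\alpha_i+\alpha_i)=\nu(c,i)$. The last
assertion follows from the indicators in \eqref{eq:plan}.
\end{proof}

\section{Generating the addresses}
\subsection{The algorithm}
The server starts with a plain array that holds block $k$ in cell $k$. This array
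is never modified. Algorithm~\ref{alg:main} describes the client. To \emph{abort}
means to discard the stash and answer the current request, and all later ones,
directly from the plain array. The client aborts at the indicated line, and also
if the stash exceeds $R$ blocks after an ORAM access. An abort affects secrecy but
not correctness.

\begin{algorithm}[ht]
\caption{Frequency smoothing without knowledge of the distribution}\label{alg:main}
\begin{algorithmic}[1]
\State Read the plain array in order and insert each block into Path ORAM.
\For{$t=1,\dots,\tau$}
  \State Answer $r_t$ by an ORAM access.
\EndFor
\State Let $p$ be the empirical distribution of $r_1,\dots,r_\tau$, and compute
  its layout $\kappa$.
\For{$t=\tau+1,\dots,2\tau$}
  \State Answer $r_t$ by an ORAM access.
  \If{some table cell is unfilled}
    \State Take the first such cell $c$, fetch $\kappa(c)$ by an ORAM access, and
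      write it to $c$.
  \EndIf
\EndFor
\For{$t=2\tau+1,2\tau+2,\dots$}
  \State Let $q_t$ be the empirical distribution of $r_{\tau+1},\dots,r_t$.
    If $q_t\notin B(p)$, abort.
  \State Using fresh randomness, draw $V_t=(c,i)$ with probability
    $\pi_{q_t}(r_t;c,i)/q_t(r_t)$.
  \State Read $c$, then read $i$ if $i\ne\bot$, and answer $r_t$.
\EndFor
\end{algorithmic}
\end{algorithm}

The tables have $(J+2)N\le\tau$ cells, so they are full by step $2\tau$. The draw of
$V_t$ is well defined because $q_t(r_t)>0$. By Lemma~\ref{lem:plan}, one of the
cells read holds block $r_t$.

\subsection{Independence of the addresses}
We analyze an \emph{ideal execution} that never aborts. Its stash is unbounded,
and for $q\notin B(p)$ it uses the product plan $\pi_q(k;c,i)=q(k)\nu(c,i)$. The
ideal execution may fail to retrieve a block, but it satisfies
\eqref{eq:marginals} for every $q$. With the same randomness, the real and ideal
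executions agree until the real one aborts.

The following lemma applies the induction of \cite[Lemma~5.1]{Har26} to these plans.

\begin{lemma}\label{lem:iid}
Fix $r_1,\dots,r_\tau$ and a multiset $Q$ of $s\ge\tau$ keys. Suppose that
$r_{\tau+1},\dots,r_{\tau+s}$ is a uniformly random ordering of $Q$. In the ideal
execution, the pairs $V_t$ with $2\tau<t\le\tau+s$ are independent and have law $\nu$.
\end{lemma}
\begin{proof}
The first $\tau$ requests determine $p$, the layout, and all the plans $\pi_q$. We
use induction on $s$, for all $Q$ at once. For $s=\tau$ there is nothing to prove.

Let $s>\tau$, put $t=\tau+s$, and let $q$ be the empirical distribution of $Q$.
Then $q_t=q$ for every ordering, and $\Prob(r_t=k)=q(k)$. Condition on $r_t=k$. The
requests $r_{\tau+1},\dots,r_{t-1}$ are now a uniformly random ordering of $Q$ with
one copy of $k$ removed. The earlier pairs are generated from these requests and
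from earlier random draws alone, so by induction they are independent with law
$\nu$. The pair $V_t$ is drawn with fresh randomness from $\pi_q(k;\cdot)/q(k)$,
which does not depend on the order of the earlier requests. Hence, for any address
pairs $v_{2\tau+1},\dots,v_t$,
\[
  \Prob(V_j=v_j\text{ for }2\tau<j\le t)
  =\sum_{k:\,q(k)>0}q(k)\,\Bigl(\prod_{j=2\tau+1}^{t-1}\nu(v_j)\Bigr)
     \frac{\pi_q(k;v_t)}{q(k)}
  =\prod_{j=2\tau+1}^{t}\nu(v_j).
\]
The last step uses \eqref{eq:marginals}. Keys with $q(k)=0$ have
$\pi_q(k;\cdot)=0$ and do not contribute.
\end{proof}

\subsection{The sampling cost}
The client does not need to tabulate $\pi_q$. By \eqref{eq:plan}, it can draw the
pair for a request $k$ as follows.
\begin{itemize}
\item With probability $h_k/q(k)$, choose a main cell $c$ of $k$ with probability
$w_c/h_k$. Independently choose $i$ with probability $(\sigma_i-\alpha_i)/\beta$.
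\item Otherwise, choose a uniform side cell $i$ of $k$. Independently choose
$c\in\cC_1$ with probability $w_c/\beta$.
\end{itemize}
In the first case, $i$ is obtained by proposing from $\sigma$ and accepting with
probability $1-\alpha_i/\sigma_i$. Each trial inspects one counter and succeeds
with probability $\beta\ge0.7$. The other draws are from fixed distributions and
take constant time by the alias method \cite{Wal77}.

Let $Q_k$ count the occurrences of $k$ among $r_{\tau+1},\dots,r_t$. The condition
$q_t\in B(p)$ is equivalent to
\[
  \max_k\frac{Q_k}{u_k}\le t-\tau\le\min_{k:\,\ell_k>0}\frac{Q_k}{\ell_k}.
\]
Only one counter changes in each step, so two heaps suffice to maintain this test.
After the learning phase, a request thus takes $O(\log N)$ expected arithmetic
operations and random draws. The client stores $O(NJ)$ numbers.

\section{Security and cost analysis}
We first identify the law of the ideal transcript, and then compare the real
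execution with it.

\begin{lemma}\label{lem:ideal}
For each $T$, the transcript of the ideal execution has the same law $\Sigma_T$ on
every random-order workload.
\end{lemma}
\begin{proof}
Condition on the entire request sequence. The sequence of blocks accessed in the
ORAM, including those fetched to fill the tables, is then fixed. The times of these
accesses are prescribed by the algorithm, as are the probes to the plain array and
the writes to the tables. By Proposition~\ref{prop:path}, the transcript up to
step $2\tau$ has a law that does not depend on the requests. The pairs $V_t$ are
drawn with separate randomness. Thus this initial part of the transcript is
independent of the requests and the pairs taken together.

Suppose that $T>2\tau$. Conditional on $r_1,\dots,r_\tau$, the other requests are a
uniformly random ordering of a fixed multiset. By Lemma~\ref{lem:iid}, the pairs
$V_{2\tau+1},\dots,V_T$ are independent with law $\nu$. They determine the rest of
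the transcript.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The plain array, the ORAM, and the tables occupy at most $(J+23)N$ cells. The client
holds at most $R+O(\log N)$ blocks. Every request is answered in its own step,
whether or not the client has aborted.

There are at most $N+2\tau+(J+2)N\le3\tau$ ORAM accesses. By
Proposition~\ref{prop:path} and \eqref{eq:stash}, the stash causes an abort with
probability at most $\delta/2$. By Lemma~\ref{lem:conc}, the test $q_t\in B(p)$ ever
fails with probability at most $\delta/2$. The real and ideal transcripts are
therefore equal with probability at least $1-\delta$. Together with
Lemma~\ref{lem:ideal}, this proves item~1.

The setup makes $N$ ORAM accesses, and each of the first $2\tau$ steps makes at most
two. This proves item~2.

In a later step, the real execution either reads the same cells as the ideal one
or, having aborted, reads a single cell. It never writes, and it reads no more cells
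than the ideal execution. The latter reads one or two cells, and $1+\eps$ in
expectation because $V_t$ has law $\nu$. This proves item~3.
\end{proof}

\section{A lower bound on storage}
Suppose that many keys are each requested about $\lambda$ times in some interval. A
scheme with few spare probes must serve them from cells that are probed $O(\lambda)$
times. A hiding scheme must show such cells for all values of $\lambda$ in a single
transcript. We use this to count its cells.

\begin{proof}[Proof of Theorem~\ref{thm:storage}]
Every block must be stored somewhere, so $S\ge N-m\ge N/2$. We may therefore assume
that $\eps$ is smaller than any given absolute constant. Since $1\le m\le\eps N$, this
also makes $N$ large. Let $U$ be the workload of uniform i.i.d.\ reads.

\emph{Choosing an interval.}
Put $W=\lfloor N/(10^4\eps)\rfloor$ and $n=\lfloor T/W\rfloor$. Then $n\ge2/\eps$, so
$T\le(1+\eps/2)nW$. The first $nW$ steps split into $n$ intervals of length $W$. In
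one of them, say $I$, the number $Y$ of probes satisfies $\E_U[Y]\le(1+2\eps)W$.

Call a request a \emph{hit} if the client holds its block at the start of the step.
Let $H$ be the number of hits in $I$. For every other request in $I$, mark one read
in its step that returns the requested block. The number of unmarked probes in $I$
is $Z=Y-W+H\ge0$. If the requests are i.i.d.\ from $D$, then
\begin{equation}\label{eq:hits}
  \E[H]\le Wm\max_kD(k).
\end{equation}
In particular $\E_U[Z]\le3\eps W$. Since $Y-W\le Z$, Markov's inequality gives
\begin{equation}\label{eq:few-probes}
  \Prob_U(Y>W+60\eps W)\le0.05 .
\end{equation}

\emph{One scale.}
Let $\Lambda$ be the set of powers of two in $[2^9,W/N]$, so that
$|\Lambda|\ge\log_2(1/\eps)-O(1)$. Let $f_c$ be the number of probes to cell $c$ in
$I$. For $\lambda\in\Lambda$, define the transcript statistic
\[
  F_\lambda=\frac1\lambda\sum_{c:\,f_c\le2\lambda}f_c .
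\]
Let $D_\lambda$ give probability $\lambda/W\le1/N$ to each of $\lfloor N/2\rfloor$
\emph{light} keys, and spread the remaining mass evenly over the other keys. Then
$\max_kD_\lambda(k)\le2/N$. Call a light key \emph{typical} if it is requested between
$\lambda/2$ and $2\lambda$ times in $I$. Under i.i.d.\ reads from $D_\lambda$, consider
three events.
\begin{enumerate}
\item $Y\le W+60\eps W$. This fails with probability at most $0.07$, by
\eqref{eq:few-probes} and \eqref{eq:two-delta}.
\item $H\le40\eps W$. This fails with probability at most $0.05$, by \eqref{eq:hits}.
\item At least $5/6$ of the light keys are typical. By Chebyshev's inequality, a
light key is atypical with probability at most $4/\lambda\le1/128$. By Markov's
inequality, the event fails with probability at most $6/128<0.05$.
\end{enumerate}
All three hold with probability at least $0.83$. Assume that they do, so that
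$Z\le100\eps W$.

Call a cell \emph{spoiled} if it receives an unmarked probe in $I$. Call a key
\emph{spoiled} if it has a hit in $I$, or if it occupies a spoiled cell at some time
during $I$. There are at most $Z$ spoiled cells and at most $Z$ writes, so at most
$H+2Z\le240\eps W\le0.024N$ keys are spoiled. Hence at least $N/3$ light keys are
typical and unspoiled.

Let $k$ be such a key. Each request for $k$ in $I$ has a marked read, and the cell
read is unspoiled. Such a cell is not written during $I$. It therefore holds $k$
throughout $I$, and all of its probes are marked reads for $k$. So each of these
cells has $f_c\le2\lambda$, and their values $f_c$ sum to at least $\lambda/2$.
Different keys use different cells, which gives $F_\lambda\ge N/6$. By
\eqref{eq:two-delta},
\begin{equation}\label{eq:one-scale}
  \Prob_U(F_\lambda\ge N/6)\ge0.81 .
\end{equation}

\emph{Summing over scales.}
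For every transcript,
\[
  \sum_{\lambda\in\Lambda}F_\lambda
  =\sum_{c:\,f_c>0}f_c\sum_{\lambda\in\Lambda,\ \lambda\ge f_c/2}\frac1\lambda
  \le\sum_{c:\,f_c>0}f_c\cdot\frac4{f_c}\le4S .
\]
Taking expectations under $U$ and using \eqref{eq:one-scale}, we get
$4S\ge0.81\,|\Lambda|\,N/6=\Omega(N\log(1/\eps))$.
\end{proof}

\section{Comparison with correlated workloads and writes}\label{sec:barrier}
Algorithm~\ref{alg:main} needs only a few copies of a rare block, because rare
blocks stay rare. In classes (a) and (b) of Theorem~\ref{thm:barrier}, a group of
rare blocks can suddenly be requested many times. In class~(c), a write makes the
existing copies useless. In each case the client must return to recently probed
cells, and a hiding scheme must do so at every time scale.

Put $b=24K$. A \emph{scale} is a power $g$ of $b$ with $100m\le g\le N$. A
\emph{window} at scale $g$ is an interval of steps $\{(a-1)bg+1,\dots,abg\}$, with $a$
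a positive integer, that is contained in $[T]$. It splits into $b$ consecutive
\emph{parts} of length $g$. For a window $I$, let $X_I$ count the probes in $I$ for
which the previous probe to the same cell lies in an earlier part of $I$. The value
$X_I$ is determined by the transcript. The windows form nested partitions, and a
probe can be counted only in the smallest window containing both it and its
predecessor. Thus
\begin{equation}\label{eq:tree}
  \text{the total number of probes is at least }\sum_IX_I .
\end{equation}

Say that a version of a block is \emph{fetched} in a part if it exists at the start
of the part, the client does not hold it then, and the client holds it at some time
during the part. The client first obtains it by a read, and cannot have written it
earlier in the part. Therefore,
\begin{equation}\label{eq:fetch}
  \text{each fetched version lies, at the start of the part, in a cell probed in that part.}
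\end{equation}
Different versions give different cells.

\begin{lemma}\label{lem:transfer}
Suppose that all requests are reads and that at most $m$ are unanswered at any time.
Let $I$ be a window and $G$ a set of keys. Let $C_G$ be the number of cells holding a
block of $G$ at the start of $I$, and let $d_j$ be the number of distinct keys of $G$
requested in part $j$. For every set $A$ of parts,
\[
  X_I\ge\sum_{j\in A}(d_j-2m)-C_G .
\]
\end{lemma}
\begin{proof}
Of the $d_j$ keys, at most $m$ have an unanswered request at the end of part $j$, and
at most $m$ are held by the client at its start. The others are fetched. By
\eqref{eq:fetch}, at least $d_j-2m$ cells hold a block of $G$ at the start of the part
and are probed in it. Consider the first probe in the part to such a cell. If the
cell was probed earlier in $I$, this probe is counted in $X_I$. Otherwise it is the
first probe in $I$ to one of the $C_G$ cells. The second alternative occurs at most
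$C_G$ times over all parts.
\end{proof}

\begin{lemma}\label{lem:hard}
For each class in Theorem~\ref{thm:barrier} and each window $I$ at scale $g$, some
workload in the class satisfies $\Prob(X_I\ge g/50)\ge0.08$.
\end{lemma}
\begin{proof}
Fix $n=\lfloor N/g\rfloor\ge N/(2g)$ disjoint groups of $g$ keys. If $G$ is a uniformly
random group, independent of everything before $I$, then $\E[C_G]\le S/n\le2Kg$. Hence
\begin{equation}\label{eq:few-copies}
  \Prob(C_G\le4Kg)\ge1/2 .
\end{equation}

\emph{Class (a).} Arrange each group in a cycle, and consider the following chain on
the $ng$ grouped keys. In each step, with probability $1/(bg)$, it jumps to a uniform
grouped key. Otherwise it moves to the next key in its cycle. Started from a uniform
key at time $0$, the chain is stationary. The probability that $I$ contains exactly
one jump, and that this jump is in the first half of $I$, is
\[
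  \frac12\Bigl(1-\frac1{bg}\Bigr)^{bg-1}\ge\frac1{2e}.
\]
This event is independent of everything before $I$. Conditional on it, the group $G$
reached by the jump is uniform and independent of that past, and each of the last
$b/2$ parts requests all of $G$. By \eqref{eq:few-copies} and
Lemma~\ref{lem:transfer}, with probability at least $1/(4e)>0.08$,
\[
  X_I\ge\frac b2(g-2m)-4Kg\ge(11.76-4)Kg\ge g .
\]

\emph{Class (b).} Choose a uniform group $G$. Let the requests be uniform on $[N]$
before $I$, and uniform on $G$ from the start of $I$ onward. The client is not told
$G$, so \eqref{eq:few-copies} applies. The sum $Y=\sum_{j=1}^bd_j$ is at most $bg$. It
is independent of $G$ and the past, and $\E[Y]\ge(1-1/e)bg\ge0.63\,bg$. Therefore
\[
  \Prob(Y\ge bg/4)\ge\frac{0.63-0.25}{0.75}>\frac12 .
\]
By Lemma~\ref{lem:transfer}, with probability at least $1/4$,
\[
  X_I\ge\frac{bg}4-2bm-4Kg\ge(6-0.48-4)Kg\ge g .
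\]
Some fixed group $G$ achieves at least this probability.

\emph{Class (c).} Fix a group $G$, and let every request be uniform on
$\{\text{read},\text{write}\}\times G$. Let $Y\le g$ count the keys that are written in
the first part of $I$ and whose first request in the second part exists and is a
read. Then
\[
  \E[Y]\ge g\,(1-e^{-1/2})\cdot\tfrac12(1-e^{-1})\ge0.12\,g,
\]
so $\Prob(Y\ge0.04g)\ge(0.12-0.04)/0.96>0.08$. Each of these $Y$ reads asks for a
version created in the first part. At most $m$ of them are unanswered at the end of
the second part, and the client holds at most $m$ of the versions at its start. So at
least $Y-2m$ versions are fetched in the second part. By \eqref{eq:fetch}, they lie in
distinct cells that are probed in the second part, and these cells must have been
written in the first part. Hence $X_I\ge Y-2m$, which is at least $g/50$ when
$Y\ge0.04g$.
\end{proof}

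\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
The workload $U$ of uniform reads belongs to all three classes. By
Lemma~\ref{lem:hard} and \eqref{eq:two-delta}, every window $I$ at scale $g$ satisfies
$\Prob_U(X_I\ge g/50)\ge0.06$, and thus $\E_U[X_I]\ge g/1000$. Since $T\ge bN\ge bg$,
there are at least $T/(2bg)$ windows at scale $g$. There are at least
$\log_b(N/(100m))-1$ scales. By \eqref{eq:tree}, the expected number of probes under
$U$ is at least
\[
  \frac{T}{2000\,b}\Bigl(\log_b\frac{N}{100m}-1\Bigr)
  \ge\bigl(\gamma\log(N/m)-1\bigr)\,T,
  \qquad\gamma=\frac1{2000\,b\log b}.\qedhere
\]
\end{proof}

\appendix
\section{Concentration at all times}\label{app:conc}
We use Hoeffding's comparison \cite[Theorem~4]{Hoe63}: the expectation of a continuous
convex function of a sum sampled without replacement from a finite population is at
most its expectation under sampling with replacement.

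\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Put $\theta=\eta/3$. Fix a key $k$, and let $\mu$ be its relative frequency in the
multiset. Fix a list of $n\ge\tau$ distinct positions in the sequence. Let $Y_j$
indicate that the $j$th listed position holds $k$, and put
$\bar Y_s=(Y_1+\dots+Y_s)/s$. By exchangeability,
\[
  \E[\bar Y_{s-1}\mid\bar Y_s,Y_{s+1},\dots,Y_n]=\bar Y_s ,
\]
so $\bar Y_n,\bar Y_{n-1},\dots,\bar Y_\tau$ is a martingale. For $|\xi|\le1$,
Hoeffding's comparison and the binomial moment generating function give
\[
  \E\bigl[e^{\xi\tau(\bar Y_\tau-\mu)}\bigr]
  \le e^{\tau\mu(e^\xi-1-\xi)}\le e^{\tau\mu\xi^2}.
\]
Apply Doob's maximal inequality to the submartingales $e^{\xi\tau(\bar Y_s-\mu)}$ with
$\xi=\pm\theta/2$. This yields
\begin{align*}
  \Prob\Bigl(\max_{\tau\le s\le n}|\bar Y_s-\mu|\ge\theta(\mu+1/N)\Bigr)
  &\le2\exp\Bigl(\frac{\tau\mu\theta^2}4-\frac{\tau\theta^2(\mu+1/N)}2\Bigr)\\
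  &\le2\exp\Bigl(-\frac{\tau\eta^2}{18N}\Bigr)\le\frac{\delta}{4N},
\end{align*}
where the last step uses \eqref{eq:params}.

Use this bound for the positions $1,\dots,\tau$ and for the positions
$\tau+1,\dots,T$, and take a union bound over the keys. With probability at least
$1-\delta/2$, for every $k$ and every $2\tau\le t\le T$, both $p(k)$ and $q_t(k)$ are
within $\theta(\mu+1/N)$ of the frequency $\mu$ of $k$. On this event
$p(k)+1/N\ge(1-\theta)(\mu+1/N)$. Since $\theta\le1/3$,
\[
  |q_t(k)-p(k)|\le2\theta\Bigl(\mu+\frac1N\Bigr)
  \le\frac{2\theta}{1-\theta}\Bigl(p(k)+\frac1N\Bigr)
  \le\eta\Bigl(p(k)+\frac1N\Bigr).
\]
Hence $q_t\in B(p)$ for all these $t$.
\end{proof}

\end{document}
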